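# The connected components of the space of type-preserving representations into PSL_n(ℝ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marquis proved that the finite volume convex projective structures on a punctured surface form one connected component of the space of type-preserving representations into $\mathrm{SL}_3(\mathbb R)$. We find all the components, and we treat every rank. For odd $n\ge3$ there are three, except for $n=3$ on the thrice-punctured sphere, where there are two. For even $n\geq 4$ and $p$ punctures there are $6\cdot2^p$, three small cases being left aside. Among them, $2^{p+1}-2$ are non-Hitchin components with the homotopy type of a torus, which the topological invariants do not detect.

## 1. Introduction

### 1.1. Presentation of the results

Let $\Sigma=\Sigma_{g,p}$ be the oriented surface of genus $g$ with $p\ge1$ punctures, and assume that $\kappa=2g-2+p$ is positive. Write
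$$\pi=\pi_1(\Sigma)=\Big\langle a_i,b_i,c_v\ \Big|\ \prod_{i=1}^g[a_i,b_i]\prod_{v=1}^pc_v=1\Big\rangle .$$
A representation of $\pi$ into $G=\mathrm{PSL}_n(\mathbb R)$ is *type-preserving* if every $c_v$ goes to a regular unipotent element, that is, one with a single Jordan block. These representations form a space $Hom_P$, which has the same components as $Rep_P=Hom_P/G$.

There are two locally constant invariants. Lift each $\rho(c_v)$ to the universal cover of $G$ along its unipotent one-parameter subgroup, and lift the other generators arbitrarily. The relation then evaluates to a class $o(\rho)\in\pi_1(G)$. For $n\ge3$ this group has order 2 if $n$ is odd and 4 if $n$ is even. For even $n$, a regular unipotent $1+N$ also has a sign, that of $\det(N^{n-1}x,\dots,Nx,x)$ for any cyclic vector $x$. This gives $s(\rho)\in\{\pm1\}^p$.

For closed surfaces and $n\geq 3$, Hitchin [Hi] found three components for odd $n$ and six for even $n$. For punctured surfaces and $n=3$, Marquis [Ma] showed that the finite volume convex projective structures form a component of $Rep_P$, homeomorphic to $\mathbb R^{16g-16+6p}$. Its analogue in rank $n$, the Hitchin component, was parametrized in [BAG] and [FG]. Flamm, Tholozan, Wang and Zhang [FTWZ] recently proved that positive representations form components of relative representation varieties in general. These results describe distinguished components. The complete list is known for $n=2$, by Ryu and Yang [RY]. To my knowledge it was not known for any $n\ge3$.

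**Theorem A.**

1. *Let $n\ge3$ be odd. Then $Rep_P$ has exactly three components: the Hitchin component, and one more for each value of $o$. The only exception is $(n,g,p)=(3,0,3)$, where there are exactly two.*
2. *Let $n\ge4$ be even and $(n,g,p)\notin\{(4,0,3),(4,0,4),(6,0,3)\}$. Then $Rep_P$ has exactly $6\cdot2^p$ components: the $2^{p+1}$ special components of Theorem B, and one more for each of the $2^{p+2}$ values of $(o,s)$.*

**Theorem B.** *Let $\nu=(n^2-1)(2g-2)+pn(n-1)$, and let $(n,g,p)$ be as in Theorem A(2). To each set $I$ of punctures correspond two components of $Rep_P$, called special, homeomorphic to $\mathbb R^{\nu-|I|}\times(S^1)^{|I|}$. They are all distinct, and every limit of their representations is irreducible. For $I=\varnothing$ they are the Hitchin components.*

I do not determine the count for the three excluded triples. They are the even cases with $n\kappa\le2p$, where some of the Higgs bundles used for Theorem B cease to be stable.

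Several ideas are borrowed. Counting real components by transvections over $\mathbb F_2$ comes from [SSVZ], [Ze] and [GSV]. Our charts are those of Fock and Goncharov [FG], in a block form close to that of Goncharov and Kontsevich [GK]. The special components are Hecke modifications of Hitchin's section, an operation studied for other purposes in [HH]. Their rank two analogues are the extremal components of [RY]; see also [Ry].

Part 2 gathers the results we quote and studies the degeneration of the peripheral holonomy. Part 3 describes a dense family of representations by flat bundles on a graph and shows how to pass between its pieces. Part 4 deduces upper bounds, constructs enough components to attain them, and treats two small surfaces separately.

## 2. Preliminaries

### 2.1. Linear representations

Fix signs $\epsilon_v$ with $(\prod\epsilon_v)^n=1$. For $\rho:\pi\to\mathrm{GL}_n(\mathbb R)$ put $N_v=\epsilon_v\rho(c_v)-1$. Let $R=R_n$ be the space of those $\rho$ for which every $N_v$ is nilpotent of rank $n-1$.

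Every element of $Hom_P$ lifts to an element of positive determinant in such a space. For odd $n$ we may take $\epsilon=1$. For even $n$, twisting by sign characters shows that one $\epsilon$ for each value of $\prod\epsilon_v$ suffices. This product is the image of $o$ in $\pi_1(G)/\pi_1(\mathrm{SL}_n(\mathbb R))$.

The invariant subspaces of $\rho\in R$ are among the $\ker N_1^i$. So $\rho$ has a unique composition series, and its subquotients lie in spaces $R_r$. Call a representation *Schur* if its commutant consists of scalars. The commutant of $\rho\in R$ lies in $\mathbb R[N_1]$, so $\rho$ is Schur if its constituents are pairwise non-isomorphic.

**Lemma 2.1.** *(1) A small deformation in $R_r$ of a subquotient of $\rho\in R_n$ extends to a small deformation of $\rho$ in $R_n$ that preserves the other constituents.*

*(2) Let $\rho_1\in R_r$ and $\rho_2\in R_{n-r}$. After twisting $\rho_1$ by a positive character, some extension of $\rho_2$ by $\rho_1$ lies in $R_n$.*

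*Proof.* (1) Write free generators of $\pi$ in block triangular form and change only one diagonal block. Regularity is an open condition.

(2) Regularity at $v$ is the non-vanishing of a linear form in the off-diagonal blocks of the free generators. If $p\ge2$, this form is non-zero because $c_v$ belongs to a basis of $\pi$. If $p=1$, multiply $\rho_1(a_1)$ by a large scalar. The off-diagonal block of $c_1$ then depends surjectively on that of $b_1$. ∎

### 2.2. Results that we quote

**(T1)** [Go] Consider the map $\prod[A_i,B_i]\prod C_v$, with each $C_v$ in a fixed conjugacy class. The image of its differential is, after translation, the orthogonal of the commutant for the trace form. Suppose instead that $C_v$ ranges over pairs made of a flag and $\epsilon_v$ times a unipotent element preserving it. The same computation gives the orthogonal of the part of the commutant that preserves the flags.

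**(T2)** [SSVZ, Theorem 6.2] Take a finite graph on $\mathcal F\sqcup\{*\}$ whose restriction to $\mathcal F$ is connected and contains an induced $E_6$. Let $\langle\,,\rangle$ be its adjacency form over $\mathbb F_2$. The group generated by the maps $x\mapsto x+\langle x,f\rangle f$, $f\in\mathcal F$, has at most two orbits of non-fixed points in $*+\mathbb F_2^{\mathcal F}$.

**(T3)** [RY, Theorems 1.1 and 1.8] On a punctured surface of positive genus and Euler characteristic $\chi$, consider the $\mathrm{PSL}_2(\mathbb R)$-representations with relative Euler number $\mathrm{eu}$ and with prescribed peripheral types: $p_+$ positive parabolic, $p_-$ negative parabolic, and the rest hyperbolic. This space is non-empty if and only if $\chi+p_+\le\mathrm{eu}\le-\chi-p_-$, and it is then connected.

**(T4)** [Si], [BBT, Theorem 1.12] On a punctured compact Riemann surface, harmonic metrics give a homeomorphism between two moduli spaces: polystable logarithmic Higgs bundles of degree zero with nilpotent residues, and semisimple local systems with unipotent peripheral holonomy. Stable corresponds to irreducible, and Jordan types at the punctures are preserved.

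**(T5)** [LiS, Theorem 1.1], [LaS] For fixed $n\geq 3$ and $t>2/n$, the sum $\sum(\dim\tau)^{-t}$ over non-trivial irreducible representations of $\mathrm{SL}_n(\mathbb F_q)$ tends to 0 as $q\to\infty$. For large $q$ these representations have dimension at least $q^{n-1}-1$.

### 2.3. Framed representations

From now on $n\ge3$. Let $\widetilde R$ be the complex variety of representations $\rho$ equipped with full flags $F_v$ such that $N_vF_v^i\subset F_v^{i-1}$. Let $D_{v,a}$ be the locus where the induced map $F_v^{a+1}/F_v^a\to F_v^a/F_v^{a-1}$ vanishes. Then $R$ is the set of real points outside all the $D_{v,a}$.

The variety $\widetilde R$ is a fibre of a map from a smooth variety to $\mathrm{SL}_n$. Its irreducible components therefore have dimension at least
$$d=(2g-1)n^2+pn(n-1)+1 .$$
We shall often assume
$$(n,g,p)\notin\{(3,0,3),(3,1,1),(4,0,3)\}.\tag{H}$$

**Proposition 2.2.** *The variety $\widetilde R$ is irreducible of dimension $d$. Under (H), each $D_{v,a}$ is irreducible of dimension $d-1$. At its general point, $\rho$ is Schur, $N_v$ has Jordan type $(n-1,1)$, and the other $N_w$ are regular.*

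*Proof.* Let $\widetilde R_J$ be the intersection of a set $J$ of at most two loci $D_{v,a}$. Let $\mathbf G=\mathrm{GL}_n(\mathbb F_q)$, with Borel subgroup $\mathbf B$ and unipotent radical $U$. Let $U_v\subset U$ be cut out by the equations of $J$ at $v$. Frobenius's formula gives
$$|\widetilde R_J(\mathbb F_q)|=|\mathbf G|^{2g-1}\prod_v|\mathbf G/\mathbf B|\,|U_v|\ \sum_\tau\pm\frac{\prod_v\dim\tau^{U_v}}{(\dim\tau)^\kappa},$$
where $\tau$ is irreducible and $\pm$ is the action of $\prod\epsilon_v$ on it. The $q-1$ linear characters contribute $q^{d-|J|}(1+o(1))$.

For a linear character $\psi$ of $U$, the representation $\mathrm{Ind}_U^{\mathbf G}\psi$ is parabolically induced from a Gelfand–Graev representation of a Levi subgroup, which is multiplicity free. So its multiplicities are bounded in terms of $n$. Hence $\prod_v\dim\tau^{U_v}=O(q^{|J|})$. The relative contribution of the non-linear $\tau$ is thus $O(q^{|J|-1}\theta)$, where $\theta=\sum(\dim\tau)^{-\kappa}$ runs over these $\tau$.

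At most $q-1$ of them lie over a given representation of $\mathrm{SL}_n(\mathbb F_q)$. By (T5), $\theta=O(q^{1-(n-1)(\kappa-t)})$ for every $t\in(2/n,\kappa)$. So $\theta=o(q)$ always, and $\theta=o(1)$ unless $(n,\kappa)=(3,1)$. The Lang–Weil estimates and the lower bound on dimensions give the irreducibility statements. They also show, under (H), that two distinct loci $D_{v,a}$ meet in dimension at most $d-2$.

A general point of $D_{v,1}$ thus lies on no other such locus, and has the announced Jordan types. The flags adapted to $N_v$ form a curve, so the underlying representations depend on $d-2$ parameters.

If such a representation is not Schur, it commutes with some $z$ of rank $r$, $1\le r\le n/2$, with $z^2=z$ or $z^2=0$. The conjugacy class of $z$ has dimension $\delta=2r(n-r)$. For $w\neq v$, the element $z$ is a polynomial in $N_w$. So $z^2=0$ if $p\ge2$, and $\rho(c_w)$ depends on $n^2-n+r-\delta$ parameters once $z$ is chosen. Choosing $z$ and then the free generators gives at most
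$$\delta+2g(n^2-\delta)+(p-1)(n^2-n+r-\delta)=d-2-\big(\delta\kappa-(p-1)r-n-1\big)$$
parameters. There is one fewer if $z^2=0$, since $z$ can be rescaled.

If $p=1$, then $\delta\kappa\ge2(n-1)\kappa>n+1$ by (H). If $p\ge2$, then $p-1\le2\kappa$, and $\delta\kappa-(p-1)r\ge2(n-2)\kappa>n$ by (H). In both cases there are fewer than $d-2$ parameters, so the general point of $D_{v,1}$ is Schur.

The same representation underlies a point of every $D_{v,a}$. Irreducibility finishes the proof. ∎

### 2.4. Going around the degenerate locus

**Lemma 2.3.** *Let $\rho$ be real and Schur, with $N_v$ of type $(n-1,1)$ and the other $N_w$ regular nilpotent. Then $\rho$ lies in the closure of $R$. The elements of $R$ near $\rho$, with a prescribed sign at $v$ if $n$ is even, lie in one component of $R$.*

*Proof.* By (T1), $\rho(c_v)$ is a submersive function of the other generators when the other peripheral classes are fixed. So the question is local in the nilpotent cone, near $N_v$.

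A transversal to the orbit of $N_v$ consists of the companion matrix of a polynomial $P$ of degree $n-1$, bordered by two off-diagonal entries $x,y$ and a diagonal entry $z$. Its characteristic polynomial is $(T-z)P(T)-xy$. The nilpotent matrices thus form the surface $xy=-z^n$, and they are regular away from the origin.

The link of the origin is connected for odd $n$. For even $n$ it has two components. They are exchanged by $\mathrm{diag}(1,\dots,1,-1)$, so they have opposite signs. ∎

Let $M$ be the set of real points of $\widetilde R$ whose only flag-preserving endomorphisms are scalars. For even $n$, remove from $M$ the $D_{v,a}$ with $a$ odd. By (T1), $M$ is a manifold of dimension $d$. For even $n$ the signs extend continuously to $M$, because $N_v$ orients each plane $F_v^{2i}/F_v^{2i-2}$.

**Proposition 2.4.** *Under (H), $R\cap M$ is dense in $M$, and each component of $M$ meets only one component of $R$.*

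*Proof.* Density follows from Proposition 2.2. Remove from $M$ a subvariety of codimension two containing the non-general points of the $D_{v,a}$. This does not disconnect any component. By Lemma 2.3, the function "component of $R$" extends to a locally constant function on what remains. ∎

## 3. Parametrization of the framed representations

### 3.1. The combinatorial object

Write $n=km$ with $k\in\{1,2\}$. Fix an ideal triangulation of $\Sigma$ in which each triangle has three distinct sides.

In each triangle, with vertices numbered $1,2,3$ counterclockwise, place a white vertex for each triple $(a,b,c)$ of non-negative integers of sum $m-1$. Place a black vertex for each triple of sum $m-2$. Join the black vertex $(a,b,c)$ to the white vertices $(a+1,b,c)$, $(a,b+1,c)$ and $(a,b,c+1)$ by *honeycomb edges*. Join the $m$ white vertices along each side to those facing them by *links*. This gives a trivalent graph $\Gamma\subset\Sigma$.

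The complement of $\Gamma$ consists of $p$ punctured discs and of hexagons, called *faces*. The faces meeting a triangle are indexed by the triples of sum $m$ other than the three corners. An interior face has three black vertices. A face astride a side has two black vertices and two links.

The vertices with first coordinate $a$ form a *row* turning around vertex 1, and likewise for the other coordinates. Rows and links combine into loops $Z_{v,a}$, $0\le a<m$, homotopic to $c_v$, which together cover each edge twice. They bound the oriented ribbon surface $S$ obtained from $\Gamma$ by reversing the cyclic order at the black vertices. The genus $h$ of the closed surface $\bar S$ satisfies
$$2h-2=m(m\kappa-p).$$

Homology is taken with $\mathbb F_2$ coefficients, and a bar denotes the image in $H_1(\bar S)$. The boundary $e_f$ of a face $f$ is a simple closed curve in $S$. These curves span the kernel of the surjection $H_1(S)\to H_1(\Sigma)$.

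In $S$, the edges leaving $e_f$ at black vertices are on one side, and those leaving at white vertices are on the other. So $e_f\cdot e_{f'}$ is the number of common honeycomb edges modulo 2. In one triangle, two faces share such an edge when their indices differ by a permutation of $(1,-1,0)$ and do not lie on the same side.

**Lemma 3.1.** *Unless $m=2$ and $\Sigma=\Sigma_{0,3}$, the classes $\bar e_f$ are non-zero and not all equal.*

*Proof.* If $m\ge3$, each face shares exactly one honeycomb edge with some other face. This also holds if $m=2$ and $\kappa\ge2$, since two triangles then share at most two sides.

For $m=2$ on $\Sigma_{1,1}$, the kernel of $H_1(S)\to H_1(\bar S)$ is spanned by the sum of the six links. But $e_f$ contains two links, and $e_f+e_{f'}$ contains four. ∎

### 3.2. Flat bundles on the graph

A flat bundle $\mathcal L$ on $\Gamma$ consists of a $k$-dimensional real vector space at each vertex and an isomorphism along each edge. In a triangle, let $V$ be the sum of the white spaces $L_{abc}$ modulo the relations $x_1+x_2+x_3=0$. Here the $x_i$ are the three transports of a vector at a black vertex.

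Each relation expresses one white space in terms of two that are closer to a given side. By this *elimination*, $V$ is the direct sum of the $m$ white spaces along any side. The links therefore glue the spaces $V$ into a representation $\rho$ of rank $n$.

The white spaces with first coordinate at least $a$ span a subspace $F_1(a)$ of codimension $ka$. Each one with first coordinate $a$ maps isomorphically onto $F_1(a)/F_1(a+1)$. So $\rho(c_v)$ preserves a flag. It acts on the $a$-th quotient by $(-1)^{(m-1-a)\deg v}$ times the holonomy along $Z_{v,a}$. Elimination in subtriangles gives
$$F_1(a)\cap F_2(b)\cap F_3(c)=0\qquad(a+b+c=m).\tag{3.1}$$
Conversely, flags satisfying (3.1) determine $\mathcal L$: take $L_{abc}=F_1(a)\cap F_2(b)\cap F_3(c)$, and place at each black vertex the relations among its neighbours. The two constructions are inverse and respect endomorphisms.

Put $\hat\epsilon_{v,a}=\epsilon_v(-1)^{(m-1-a)\deg v}$, so that $\prod\hat\epsilon_{v,a}=(\prod\epsilon_v)^m$. Let $\mathcal Y$ be the space of isomorphism classes of bundles whose holonomy along each $Z_{v,a}$ is $\hat\epsilon_{v,a}$ times a regular unipotent. For $k=2$, the flags above refine uniquely to full flags. Thus $\mathcal Y$ is the set of real points of a Zariski open subset of $\widetilde R$, modulo $\mathrm{GL}_n(\mathbb R)$.

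When we speak of $M$, we take $k=1$ for odd $n$ and $k=2$ for even $n$. The Schur bundles of $\mathcal Y$ then give points of $M$.

### 3.3. A wall-crossing lemma

Let $f$ be a face with $\ell$ black vertices. Let $Y_f$ be $(-1)^\ell$ times the holonomy along $e_f$. Given $z$ commuting with $Y_f$, we *twist along $e_f$ by $z$* by inserting $z$ on the edges that leave $e_f$ at black vertices. A loop $Z_{v,a}$ that enters $e_f$ by one such edge leaves by the next. So its transport across $f$ is unchanged, and twisting preserves $\mathcal Y$.

**Lemma 3.2.** *Suppose that $\mathcal L\in\mathcal Y$, that $\bar e_f\ne0$, and that $Y_f$ has a positive simple eigenvalue. Then $\mathcal L$ is joined in $M/\mathrm{GL}_n(\mathbb R)$ to a twist of $\mathcal L$ along $e_f$ by an element of negative determinant.*

*Proof.* Tensor with positive characters of $\pi_1(\bar S)$ to obtain bundles $\mathcal L_t$, for small $t$, in which the largest eigenvalue of $Y=Y_f$ is $1-t$. For $t\ne0$, twist $\mathcal L_t$ by $1-Y$. For $t>0$ this element has positive eigenvalues, so the twist can be undone continuously. For $t<0$ it has negative determinant.

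All the bundles involved are Schur. Indeed, for $k=2$ their holonomy contains a parabolic element and an element with distinct real eigenvalues. It remains to extend the twisted family across $t=0$ in $M$.

Identify the linked white spaces of $f$. Call $L_1,\dots,L_\ell$ the white spaces on $e_f$, and $M_1,\dots,M_\ell$ the outer neighbours of its black vertices. View them as maps $\mathbb R^k\to V$. In suitable bases the relations on $f$ read
$$L_1-L_\ell Y=M_1,\qquad L_j-L_{j-1}=M_j\quad(j\ge2).$$
Twisting replaces each $M_j$ by $M_j(1-Y)$. For $t\ne0$, the twisted relations are equivalent to
$$L_j=M_1+\dots+M_j+(M_{j+1}+\dots+M_\ell)Y\qquad(1\le j\le\ell).\tag{3.2}$$
These still make sense at $t=0$.

Let $\Delta$ be the triangle, or the quadrilateral made of two triangles, that contains $f$. Elimination from an outer side of $\Delta$ reaches $f$ knowing one $L_j$ and all but one of the $M_i$. The coefficients of (3.2) are invertible. So (3.2) gives the last $M_i$ and the other $L_j$, and the elimination continues.

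Thus, for all $t$, each outer side gives a direct sum decomposition of $V$, and the transition matrices are continuous in $t$. We obtain a continuous family of representations and flags. The peripheral holonomy on the graded pieces is that of $\mathcal L_t$.

Finally, let $z$ be a flag-preserving endomorphism at $t=0$. It preserves the white spaces on the outer sides. As long as elimination from an outer side $c=0$ has not met $f$, we have
$$L_{a,b,c+1}=(L_{a+1,b,c}\oplus L_{a,b+1,c})\cap F_3(c+1).$$
Every white vertex is reached in this way from some outer side, so $z$ preserves all the white spaces. Comparing coefficients in the relations, including (3.2), shows that $z$ is an endomorphism of $\mathcal L_0$. Hence it is scalar. ∎

### 3.4. Every component meets the parametrized set

We first record a computation in rank three. Put
$$N=E_{12}+E_{23},\qquad A=\begin{pmatrix}d_1&a&c\\y&d_2&b\\t&y'&d_3\end{pmatrix}.$$
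Compare the traces of $A$ and $(1+N)A$, and those of their adjugates. The two matrices have the same characteristic polynomial if and only if
$$y'=-y,\qquad t(a+b+d_2)+y(d_1-d_3+y)=0.\tag{3.3}$$

**Proposition 3.3.** *Every component of $R$ contains an irreducible representation. Consequently it is Zariski dense in $\widetilde R$ and meets $\mathcal Y$.*

*Proof.* A Schur point of $R$ is smooth, so its real neighbourhoods are Zariski dense in $\widetilde R$. The space $\mathcal Y$ is non-empty for $k=1$, since $\prod\hat\epsilon_{v,a}=1$, and (3.1) for $k=1$ implies (3.1) for $k=2$. This proves the second assertion from the first.

A point of $R$ satisfying (3.1) is irreducible, because an invariant subspace would belong to all the flags. So, in rank at least 3, Schur representations are limits of irreducible ones.

Take $\rho$ of minimal length in its component, and suppose it is reducible. If $g\ge1$, twist its constituents by characters to make them pairwise non-isomorphic, using Lemma 2.1(1). This makes $\rho$ Schur, a contradiction.

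So $g=0$. Consider two consecutive constituents whose dimensions add up to at least 3. By minimality and Lemma 2.1(1), they are isomorphic and stay so when one of them is deformed. An irreducible of rank $r\geq2$ has $(r-1)(pr-2r-2)$ moduli. This leaves two cases.

*Case 1: all constituents have rank one.* It suffices to lower the length of a rank three subrepresentation by a small deformation. We may assume it is unitriangular, with $\rho(c_1c_2)$ regular, and $\rho(c_1)=1+N$. We deform $A=\rho(c_2)$, keeping $A$ and $(1+N)A$ unipotent. A small conjugation of the pair then restores its product.

Keep $a,b,c$ fixed and general, and put $d_i=1+\delta_i$ with $\sum\delta_i=0$. The equations (3.3) and
$$\tfrac12\operatorname{tr}(A-1)^2=\tfrac12\sum\delta_i^2+(a-b)y+ct=0$$
determine $y,t$ as analytic functions of $\delta$ near $0$. The remaining equation is $\det(A-1)=0$. For $\delta=(\tau,0,-\tau)$ one finds
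$$y\sim\frac{\tau^2}{b-a},\qquad t\sim\frac{-2\tau y}{1+a+b},\qquad\det(A-1)\sim\frac{a+b+a^2+b^2}{(b-a)(1+a+b)}\,\tau^3 .$$
So $\det(A-1)$ changes sign, and vanishes, on every small circle in the $\delta$-plane. At such a zero $A$ is not upper triangular, so the length has dropped.

*Case 2: $p=3$ and all constituents are the same irreducible $\rho_0$ of rank two.* Then $\prod\epsilon_v=-1$. The rank four subrepresentation is given by a cocycle with values in $\mathfrak{gl}_2$. Shrinking its scalar part to zero does not affect the regularity of $\rho$.

The subrepresentation then takes values in $\mathrm{SL}_2(\mathbb R[x]/x^2)\subset\mathrm{Sp}_4(\mathbb R)$. Its commutant $\mathbb R[x]/x^2$ meets $\mathfrak{sp}_4$ trivially. By (T1), its deformations in $\mathrm{Sp}_4(\mathbb R)$ with the same peripheral classes form a manifold of dimension $3\cdot8-10=14$.

A reducible deformation has no constituent of odd rank. It is given by a Lagrangian plane, a conjugate of $\rho_0$, and two symmetric off-diagonal blocks, that is, by $3+3+6=12$ parameters. So there are irreducible deformations, and the length drops again. ∎

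## 4. Connected components of representation spaces

### 4.1. The upper bound in odd rank

**Proposition 4.1.** *For odd $n$ and under (H), $Hom_P$ has at most three components.*

*Proof.* Take $k=1$. Join two faces when $e_f\cdot e_{f'}=1$. This graph is connected, and we check that it contains an induced $E_6$.

For $n\ge5$, take in one triangle the path
$$(n-2,0,2),\ (n-2,1,1),\ (n-3,2,1),\ (n-4,2,2),\ (n-5,2,3),$$
together with $(n-3,3,0)$. The faces of this list that lie astride a side are adjacent only to interior faces of the neighbouring triangle. So no further edges appear.

For $n=3$ we have $\kappa\ge2$. Choose the triangulation so that some triangle has three distinct neighbours. For $p\ge2$, subdivide a triangle of a triangulation of $\Sigma_{g,p-1}$; for $p=1$, use the fan triangulation of the standard $4g$-gon. In that triangle take $(1,1,1)$, $(2,1,0)$, $(0,2,1)$ and $(1,0,2)$, and add the centres of two neighbouring triangles.

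The components of $\mathcal Y$ form a torsor under $H^1(\bar S)\cong H_1(\bar S)$. Twisting along $e_f$ by $-1$ is translation by $\bar e_f$. The span of the $\bar e_f$ has $2^{2g}$ cosets.

In each coset choose a base component, and join a new vertex $*$ to the faces where $Y_f>0$ on it. After twisting by $x\in\mathbb F_2^{\mathcal F}$, where $\mathcal F$ is the set of faces, we have $Y_f>0$ exactly when $\langle*+x,f\rangle=1$. So Lemma 3.2 realizes the transvections of (T2). In each coset, the components on which some $Y_f$ is positive therefore lie in at most two components of $M$.

Two components on which all $Y_f$ are negative differ by a sign character of $\pi_1(\bar S)$ that is trivial on all the $e_f$. So there are at most $2^{2g}$ of them.

By Propositions 2.4 and 3.3, $R$ has at most $3\cdot2^{2g}$ components. Since $R\cong Hom_P\times(\mathbb R^*)^{2g}$, the result follows. ∎

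### 4.2. The upper bound in even rank

Let $n=2m$ and $k=2$. The hypothesis of Theorem A(2) says that $m\kappa>p$, that is, $h\ge2$.

The parabolic holonomy $\pm(1+N)$ along $Z_{v,a}$ orients $\mathcal L$ along this loop by $(Nx,x)$. Each edge of $\Gamma$ thus carries two orientations. The edges where they disagree form a cycle $\alpha\in H_1(S)$, which has three properties.

- The class $\bar\alpha$ is Poincaré dual to the sign of the determinant of $\mathcal L$.
- A twist along $e_f$ of negative determinant reverses exactly one of the two orientations on each edge of $e_f$. It replaces $\alpha$ by $\alpha+e_f$.
- A side of the triangulation is crossed by an odd number of links of $\alpha$ exactly when the orientations of $V$ defined at its two ends disagree. So the image of $\alpha$ in $H_1(\Sigma)$ tells whether $\rho$ has positive determinant, and is then equivalent to $\pm s(\rho)$.

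We write $A_i,B_i,C_j$ for the holonomies of standard generators of $\pi_1(S)$.

**Lemma 4.2.** *If $\bar\alpha\ne0$, the bundles of class $\alpha$ are Schur and form at most two components. For every face $f$, each component contains a point where $Y_f$ has a positive simple eigenvalue.*

*Proof.* An element of negative determinant does not commute with a parabolic one, so the bundles are Schur. The simple curves crossing $e_f$ once span $H_1(\bar S)$. We may therefore choose generators such that $B=B_1$ represents $e_f$ and $A=A_1$ has negative determinant.

The class $\alpha$ fixes the signs of the determinants and the $\mathrm{SL}_2(\mathbb R)$-conjugacy classes of the $C_j$. So the remaining generators $y$ range over a connected manifold. The relation reads $[A,B]=\gamma(y)$. It can be solved for $B$ exactly when $\operatorname{tr}(A^{-1}(\gamma-1))=0$, and the solutions with the prescribed sign of determinant then form two components.

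Let $\mathcal P$ be the set of such pairs $(A,y)$. The solutions form a bundle over $\mathcal P$, so the first assertion follows if $\mathcal P$ is connected.

The locus $\gamma=1$ has codimension at least two. Off this locus, $A^{-1}$ ranges over the negative cone of the form $\det$, of signature $(2,2)$, in a hyperplane. This cone is non-empty and connected up to sign. It is connected if $\det(\gamma-1)=2-\operatorname{tr}\gamma>0$.

Now $[A_2,B_2]$ can be any hyperbolic element, whatever the signs of the determinants. So $\operatorname{tr}\gamma$ is unbounded below, and $\mathcal P$ is connected off $\gamma=1$. The fibres over $\gamma=1$ are connected and meet the closure of this part. Hence $\mathcal P$ is connected, and each component of solutions projects onto it.

If $\det B<0$, the second assertion is clear. Otherwise normalize $\det B=1$. For $A=\mathrm{diag}(1,-1)$ we have $\operatorname{tr}[A,B]=4B_{11}B_{22}-2$. So over a suitable point of $\mathcal P$ with $\operatorname{tr}\gamma<-2$, the diagonal entries of $B$ in an eigenbasis of $A$ have opposite signs. Multiplying $B$ by positive diagonal matrices then gives it any trace. ∎

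Consider now the components of the set of Schur bundles with $\bar\alpha=0$. Call such a component *rigid* if no $Y_f$ has a positive simple eigenvalue anywhere on it.

**Lemma 4.3.** *Taking all $\epsilon$ together, there are at most $2^p$ rigid components modulo sign characters of $\pi$.*

*Proof.* Orient the bundles of a rigid component $\mathcal C$. They give type-preserving $\mathrm{PSL}_2(\mathbb R)$-representations of $\pi_1(S)$, with some Euler number $\mathrm{eu}$ and signs $\sigma_{v,a}$. Here Schur means non-abelian.

*Step 1: $\mathcal C$ projects onto all non-abelian representations with these invariants.* By (T3), it suffices to show that abelian points do not locally disconnect. Near such a point the space is a level set of $\phi=\operatorname{tr}([A_1,B_1]H)$. Here $H$ is the product of the other commutators and of all but one of the $C_j$, and $H=\pm(1+N)$ at the point.

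Multiplying $B_1$ by a real power of $\pm A_1$, or conversely, is a change of variables preserving the commutator. So we may assume $B_1=\pm1$ at the point. With $H$ fixed, $\phi$ is constant along $B_1=\pm1$. Its mixed second derivative in $(A_1,B_1)$ is $\pm\operatorname{tr}(N[\xi,\mathrm{Ad}_{A_1}\eta])$, which has rank two.

The Hessian therefore has at least two squares of each sign. In suitable coordinates the level set is $x_1^2+x_2^2-x_3^2-x_4^2=\psi(w)$. Its part $x\ne0$ is dense and locally connected near the point, and consists of non-abelian points by (T1).

*Step 2: the Euler number is extremal.* Suppose both inequalities of (T3) are strict. Cut off a one-holed torus containing $e_f$. By (T3), the complement carries a representation with the same invariants and with hyperbolic new boundary.

Extend it over the torus by an elliptic $A$ and a hyperbolic $B$ representing $e_f$. This is possible, with Euler number zero on the torus: a rotation of angle $\vartheta$ and $\mathrm{diag}(\lambda,\lambda^{-1})$ have commutator of trace $2+\sin^2\vartheta\,(\lambda-\lambda^{-1})^2$. Multiplying $B$ by the rotations commuting with $A$ joins $Y_f$ to $-Y_f$. This contradicts rigidity. So, for a suitable orientation, $\mathrm{eu}=-\chi(S)-p_-$.

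*Step 3: the signs.* Fill in the negative punctures of $S$, and take a finite area Fuchsian representation of the resulting surface, with maximal Euler number. By (T1), it can be perturbed so that the filled punctures have small negative parabolic holonomy. The result has the invariants of $\mathcal C$, and every $e_f$ is hyperbolic. By Step 1 it lifts to a point of $\mathcal C$, where all the $Y_f$ have negative trace.

For an $\mathrm{SL}_2$-lift of a Fuchsian representation, the trace of an essential simple curve, cusp loops included, has sign $-(-1)^Q$. Here $Q$ is a quadratic refinement of the mod 2 intersection form [Na]. Pull $Q$ back to $H_1(S)$ and add the sign character by which our lift differs. This gives a refinement $Q$ on $H_1(S)$ that computes the signs of the traces of the $e_f$. Since a filled loop has trace $+2$ before twisting, it also satisfies
$$\hat\epsilon_{v,a}=-\sigma_{v,a}(-1)^{Q(Z_{v,a})}.$$

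Rigidity prescribes every $Q(e_f)$, hence $Q$ on the span of the $e_f$. This span contains $Z_{v,a}+Z_{v,a+1}$. So $\sigma_{v,a}\sigma_{v,a+1}$ depends neither on $\mathcal C$ nor on $\epsilon$. This leaves at most $2^p$ choices of $\sigma$.

Two rigid components with the same $\sigma$ contain lifts of the same representation. These differ by a sign character trivial on the $e_f$, which comes from $\pi$. ∎

**Proposition 4.4.** *Under the hypothesis of Theorem A(2), $Hom_P$ has at most $6\cdot2^p$ components.*

*Proof.* Fix $\epsilon$ and $\pm s$. The corresponding classes $\alpha$ form a coset of the span of the $e_f$. Call $\alpha$ *good* if $\bar\alpha\ne0$.

Any two good classes of the coset are joined by steps $+e_f$ through good classes. Indeed, by Lemma 3.1 bad classes are never consecutive on a path. A passage $\alpha+e,\ \alpha,\ \alpha+e'$ through a bad class can be rerouted through $\alpha+e+e'$ if $\bar e\ne\bar e'$. If $\bar e=\bar e'$, use a third face of a different class and reroute twice.

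Fix one good class. By Lemmas 3.2 and 4.2, every non-rigid component of Schur bundles in the coset is joined to one of the at most two components of that class. There are two choices of $\epsilon$ and $2^{p-1}$ choices of $\pm s$.

By Lemma 4.3 and Propositions 2.4 and 3.3, $Hom_P/\mathrm{PGL}_n(\mathbb R)$ has at most $2^{p+1}+2^p$ components. The space $Hom_P$ has at most twice as many. ∎

### 4.3. The special components

We prove Theorem B. The argument also applies to every odd $n$ with $I=\varnothing$, where it recovers the Hitchin component as in [BAG].

Write $\Sigma=X\setminus D$, where $X$ is a compact Riemann surface with canonical bundle $K$. By Riemann–Roch, the space
$$\mathcal B=\bigoplus_{j=2}^nH^0\big(X,K^j((j-1)D)\big)$$
has real dimension $\nu$. Let $\mathcal B^\circ$ be the subset where $\omega_n$ has a pole of order exactly $n-1$ at every point of $I$. Since $(n-1)\kappa>|I|$, it is the complement of $|I|$ independent complex hyperplanes. So $\mathcal B^\circ\cong\mathbb R^{\nu-|I|}\times(S^1)^{|I|}$.

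Choose a finite Galois cover $\varpi:X'\to X$, ramified only over $D$ and with even ramification there. Let $\pi'\subset\pi$ be the corresponding subgroup. Put
$$\Lambda=\varpi^*K^{1/2}\big(\tfrac12\varpi^*D\big),\qquad E=\bigoplus_{i=1}^n\Lambda^{n+1-2i}\big(\mp\tfrac12\varpi^*I\big),$$
with the upper sign for $i\le n/2$. Then $\Lambda^2$ is the logarithmic canonical bundle of $X'$.

For $\omega\in\mathcal B$, let $\Phi_\omega$ be the matrix with $1$ on the subdiagonal and $\omega_j$ everywhere on the $(j-1)$-th superdiagonal. It is a logarithmic Higgs field on $E$, symmetric for the antidiagonal pairing.

**Residues.** Over $D\setminus I$ the residue is regular nilpotent. Over $I$ the middle subdiagonal entry vanishes, and the residue is block triangular with two regular nilpotent blocks of size $m$. It is regular exactly when its $(1,n)$ entry is non-zero. So all residues are regular exactly when $\omega\in\mathcal B^\circ$.

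**Stability.** For $\omega=0$, the invariant subbundles are the sums of the last $r$ summands. Their degree is a positive multiple of
$$-r(n-r)\kappa+\min(r,n-r)|I|,$$
which is negative because $m\kappa>p$ when $I\neq\varnothing$. Stability is open and invariant under scaling the Higgs field. So every $(E,\Phi_\omega)$ is stable.

**Reality.** By uniqueness, the harmonic metric of determinant one is compatible with the pairing. As in [Hi], the flat connection therefore preserves a real structure. The deck group preserves the pairing, the Higgs field and the volume form. So the real flat bundle descends to a representation $\rho_\omega:\pi\to\mathrm{SL}_n(\mathbb R)$, absolutely irreducible on $\pi'$.

For $\omega\in\mathcal B^\circ$, each $\rho_\omega(c_v)$ has a regular unipotent power. So $\rho_\omega$ is projectively type-preserving. For other $\omega$ it is not.

**Closedness.** The characteristic polynomial of $\Phi_\omega$ is related to $\omega$ by a triangular polynomial change of variables. By (T4), $\omega\mapsto\rho_\omega|_{\pi'}$ is therefore a closed embedding of $\mathcal B$ into the character variety of $\pi'$.

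For $\gamma\in\pi$, the matrix $\rho_\omega(\gamma)$ is, up to a scalar, the unique intertwiner between this restriction and its conjugate by $\gamma$. So the projective representation $\rho_\omega$ depends continuously on $\omega$, up to conjugacy. For the same reason, every limit of conjugates of representations $\rho_\omega$ is conjugate to one of them. In particular such a limit is irreducible. The image $\mathcal H_I$ of $\mathcal B^\circ$ is thus closed in $Hom_P/\mathrm{PGL}_n(\mathbb R)$.

**Openness.** Twisting by a sign character does not change the characteristic polynomial of the Higgs field. So the map $\mathcal B^\circ\to\mathcal H_I$ is injective. By (T1), the irreducible part of $Hom_P/\mathrm{PGL}_n(\mathbb R)$ is a manifold of dimension $\nu$. By invariance of domain, as in [Ma], $\mathcal H_I$ is open and homeomorphic to $\mathcal B^\circ$.

Hence $\mathcal H_I$ is a component. It determines $I$, which is the set of punctures where some limit of its representations is not regular. For even $n$, conjugation by an element of negative determinant reverses all signs. So $\mathcal H_I$ is covered by two homeomorphic components of $Rep_P$. For $I=\varnothing$ and $\omega=0$ the representation is Fuchsian, so these are the Hitchin components. ∎

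### 4.4. The other components

**Proposition 4.5.** *Assume the hypotheses of Theorem A, with $(n,g,p)\ne(3,0,3)$. Every value of $o$ (for odd $n$) or of $(o,s)$ (for even $n$) is taken on a component whose closure contains a reducible representation.*

*Proof.* A type-preserving representation extends to surfaces of larger genus or with more punctures, without changing $o$. Make the new handles trivial and split a unipotent element into commuting roots. Also, $o$ is the same for an extension as for the direct sum of its blocks.

*Odd $n$.* By Lemma 2.1(2), trivial blocks of rank one give $o=0$. To obtain $o\ne0$, add such blocks to the following.

- For $g\ge1$: three sign characters, with $a_1\mapsto\mathrm{diag}(-1,1,-1)$ and $b_1\mapsto\mathrm{diag}(1,-1,-1)$.
- For $g=0$ and $p\ge4$: the $\mathrm{SL}_2$-lift with $\epsilon=1$ of a Fuchsian representation of $\Sigma_{0,4}$. Its Euler number 2 generates $\pi_1(\mathrm{SL}_2(\mathbb R))$.
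- For $\Sigma_{0,3}$ and $n\ge5$: the Fuchsian representation into $\mathrm{SO}_0(2,1)$, which has Euler number 1.

*The case $n=2m$ with $m$ even.* Here we only assume (H). Given $\epsilon$ and $s$, choose a corresponding $\alpha$ with $\bar\alpha\ne0$, using Lemma 3.1. Choose generators such that only $A_1$ has negative determinant.

Since $\prod\hat\epsilon_{v,a}=1$, there is a triangular bundle of class $\alpha$. Take $A_1=\mathrm{diag}(1,-1)$, triangular $C_j$, trivial other handles, and a unipotent $B_1$ solving the relation. Replacing $B_1$ by $-B_1$ gives a second one.

Both bundles define points of $M$, hence limits of points of $R$, with signs $s$ after conjugation. Both representations are reducible, since the line subbundle spans an invariant subspace of dimension $m$.

They have different invariants $o$. To see this, join them by multiplying $B_1$ by the rotation of angle $\vartheta\in[0,\pi]$, letting the last $C_j$ vary. As $A_1$ inverts rotations, $C_j$ describes a generator of $\pi_1(\mathrm{SL}_2(\mathbb R))$. Along the corresponding path of representations of $\pi$, the peripheral elements are block triangular, and only this one diagonal block moves. So $o$ changes by the generator of $\pi_1(\mathrm{SL}_n(\mathbb R))$.

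*The case $n=2m$ with $m$ odd.* The previous case applies in rank $n-2$, where all invariants therefore occur. For each $\epsilon$ there is an element of $R_2$ of positive determinant. It is triangular if $\prod\epsilon_v=1$, and comes from a Fuchsian representation of $\Sigma_{0,3}$ or $\Sigma_{1,1}$ otherwise.

Glue the two by Lemma 2.1(2). Signs multiply, and $\pi_1(\mathrm{SL}_{n-2}(\mathbb R))\to\pi_1(\mathrm{SL}_n(\mathbb R))$ is onto. So all invariants occur in rank $n$. ∎

### 4.5. The two small surfaces in rank three

We keep the notation of (3.3). Let $P$ be the common characteristic polynomial of $A$ and $(1+N)A$, and suppose $t\ne0$. Conjugating by a polynomial in $N$, we arrange $y=0$. Then $d_2=-a-b$ and
$$P(x)=(x-d_2)\big((x-d_1)(x-d_3)-ct\big)-abt,\qquad\text{so}\qquad abt=-P(-a-b).\tag{4.1}$$
Conversely, a solution of the last equation with $t\ne0$ determines $A$ up to conjugation by $1+\mu N^2$, which shifts $d_1$ by $\mu t$. The first basis vector is cyclic for $A$ if $b\ne0$, and for $(1+N)A$ if $a\ne0$. By Proposition 3.3, every component below contains points with $abt\ne0$.

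**Proposition 4.6.** *For $(n,g,p)=(3,0,3)$, $Hom_P$ has at most two components.*

*Proof.* Take $\rho(c_1)=1+N$ and $\rho(c_2)=A$. Equation (4.1) becomes $abt=(1+a+b)^3$ with $t\ne0$. Both matrices are regular on this whole surface, as one checks directly on its two lines $ab=0$.

The lines $a=0$, $b=0$ and $1+a+b=0$ cut the plane into seven regions. Above $(0,-1)$ and $(-1,0)$, the surface joins opposite sectors. So it has three components: the region $a,b>0$, on which $t\ge27$; the rest of $t>0$; and $t<0$. The last two are joined in $Hom_P$ by the family
$$A=\begin{pmatrix}1&0&0\\y&0&1/y\\y^2(1-y)&-y&2\end{pmatrix},\qquad y\text{ near }1.$$
It satisfies (3.3), both matrices are regular unipotent, and $t$ changes sign. ∎

**Proposition 4.7.** *For $(n,g,p)=(3,1,1)$, $Hom_P$ has at most three components.*

*Proof.* We study pairs in $\mathrm{SL}_3(\mathbb R)$ with $BAB^{-1}=(1+N)A$.

*All components but at most one contain a triangular pair.* Where $abt\ne0$, both matrices are cyclic. Let $B_0$ match their cyclic bases. Then $B$ is proportional to $B_0z(A)$, where $z$ is a polynomial of degree at most 2 prime to $P$. We may vary $(P,a,b,z)$ freely, provided $P(0)=-1$, $ab\,P(-a-b)\ne0$, and $z$ stays prime to $P$.

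If $P$ has non-real roots, move them to the negative axis and separate them. So we may assume that $P$ has three distinct real roots.

Suppose the quadrant containing $(a,b)$ meets a line $P(-a-b)=0$. Move $(a,b)$ to the first such line, so that $t\to0$. Near the end, (4.1) lets us choose $d_1$ so that $c=0$. Then $A$ converges to an upper triangular matrix with simple spectrum. The matrix $B$ follows it and becomes triangular too.

The remaining case is $a,b>0$ with all roots positive. Suppose $z$ has the same sign at two consecutive roots. Deform $z$ so that it does not vanish between them, let these roots collide, and move them through the complex plane to the negative axis. We are then in the previous case. Otherwise the signs of $z$ at the roots alternate, and these data form a connected set.

*Triangular pairs lie in at most two components.* Let $(\eta_1,\eta_2,\eta_3)$ be the signs of the diagonal characters. Consecutive diagonal characters must be distinct, which removes a set of codimension two. Given the characters, regularity is the non-vanishing of two independent linear forms, whose signs can be changed by a diagonal conjugation. So the triple $\eta$ determines the component.

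Consider now the pairs
$$A=\begin{pmatrix}A'&0\\0&\lambda\end{pmatrix},\qquad B=\begin{pmatrix}B'&w\\0&\mu\end{pmatrix},$$
where $A'$ and $B'$ commute, $\lambda$ is not an eigenvalue of $A'$, and $w$ is cyclic for $A'$. They are Schur, and their commutator has type $(2,1)$. By Lemma 2.3, each is adherent to exactly one component, and this component is locally constant.

When $A'$ and $B'$ are diagonal, the pair is a limit of triangular pairs for both orders of the first two characters. So we may exchange $\eta_1$ and $\eta_2$, and by duality $\eta_2$ and $\eta_3$.

Next take for $A'$ a companion matrix with roots of modulus greater than 1, and let these roots pass through non-real values. The corresponding pairs $(A',B')$ form the connected set $\{|\zeta|>1,\ \operatorname{Im}\zeta>0\}\times\mathbb C^*$. So $(\eta,\eta,1)$ and $(1,1,1)$ give the same component for every $\eta$. The only other triples are the permutations of the three non-trivial sign characters. ∎

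### 4.6. Conclusion

*Proof of Theorem A.* By §4.3, the closure of a Hitchin or special component contains no reducible representation. So the components given by Proposition 4.5 are different from these.

For odd $n$ and $(n,g,p)\ne(3,0,3)$, we have found three components. Propositions 4.1 and 4.7 show that there are no others.

For $(3,0,3)$, Lemma 2.1(2) gives a triangular representation, which lies outside the Hitchin component. Proposition 4.6 then shows that there are exactly two components.

For even $n$, we have found $2^{p+1}$ special components and $2^{p+2}$ others with distinct invariants $(o,s)$. Their number $6\cdot2^p$ is the upper bound of Proposition 4.4. ∎

## References

- [BAG] I. Biswas, P. Arés-Gastesi, S. Govindarajan, *Parabolic Higgs bundles and Teichmüller spaces for punctured surfaces*, Trans. AMS 349 (1997).
- [BBT] B. Bakker, Y. Brunebarbe, J. Tsimerman, *The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms*, arXiv:2408.16441.
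- [FG] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).
- [FTWZ] X. Flamm, N. Tholozan, T. Wang, T. Zhang, *Positive representations over real closed fields*, arXiv:2601.05102.
- [GK] A. Goncharov, M. Kontsevich, *Spectral description of non-commutative local systems on surfaces and non-commutative cluster varieties*, arXiv:2108.04168.
- [Go] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).
- [GSV] M. Gekhtman, M. Shapiro, A. Vainshtein, *Cluster algebras and Poisson geometry*, Mosc. Math. J. 3 (2003).
- [HH] T. Hausel, N. Hitchin, *Very stable Higgs bundles, equivariant multiplicity and mirror symmetry*, Invent. Math. 228 (2022).
- [Hi] N. Hitchin, *Lie groups and Teichmüller space*, Topology 31 (1992).
- [LaS] V. Landazuri, G. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra 32 (1974).
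- [LiS] M. Liebeck, A. Shalev, *Character degrees and random walks in finite groups of Lie type*, Proc. London Math. Soc. 90 (2005).
- [Ma] L. Marquis, *Espace de modules marqués des surfaces projectives convexes de volume fini*, arXiv:0910.5839.
- [Na] S. Natanzon, *Moduli of Riemann surfaces, real algebraic curves, and their superanalogs*, AMS, 2004, Chapter 1.
- [RY] I. Ryu, T. Yang, *Connected components of the space of type-preserving representations*, arXiv:2507.07391.
- [Ry] I. Ryu, *On totally hyperbolic non-Fuchsian type-preserving representations*, arXiv:2511.13989.
- [Si] C. Simpson, *Harmonic bundles on noncompact curves*, J. AMS 3 (1990).
- [SSVZ] B. Shapiro, M. Shapiro, A. Vainshtein, A. Zelevinsky, *Simply-laced Coxeter groups and groups generated by symplectic transvections*, Michigan Math. J. 48 (2000).
- [Ze] A. Zelevinsky, *Connected components of real double Bruhat cells*, IMRN (2000).
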